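# A short construction of soliton clusters for the $L^2$-critical Hartree equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Schmid and Wu on Hartree multisolitons in $\mathbb R^4$ that follow a hyperbolic-parabolic $m$-body orbit. The proof consists of an approximate solution, one linear estimate and a contraction. The error improves from $o(t^{-1/2+})$ to $O(t^{-2})$. The earlier proof tacitly assumes that each cluster has a limit shape. We need only a weaker condition on the orbit, which we state explicitly.

## 1. The result

Let $K(x)=|x|^{-2}$ on $\mathbb R^4$ and consider
$$i\partial_tu+\Delta u+(K*|u|^2)u=0.\tag{1}$$
Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=(K*Q^2)Q$. Put $M=\|Q\|_2^2$ and $Q_\lambda=\lambda^2Q(\lambda\,\cdot)$. With $\alpha_{jk}=\alpha_j-\alpha_k$, the $m$-body law is
$$\dot\alpha_j=2\beta_j,\qquad \dot\beta_j=M\sum_{k\ne j}\nabla K(\alpha_{jk}).\tag{2}$$
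An *orbit* will mean a solution of (2) such that, as $t\to\infty$,
$$\alpha_j/t\to v_j,\qquad |\alpha_{jk}|\asymp t^{1/2}\quad\text{if } j\neq k,\ v_j=v_k.\tag{3}$$
Bodies with the same $v_j$ form a *cluster*. Condition (3) includes the hyperbolic, parabolic and hyperbolic-parabolic cases.

The linearization of (2) is $\ddot a=J(t)a$, where
$$(Ja)_j=2M\sum_{k\ne j}\nabla^2K(\alpha_{jk})(a_j-a_k).$$
Call the orbit *tame* if, for all $s'>s\ge2$ and all continuous $f=O(t^{-s'-2})$, the equation $\ddot a=Ja+f$ has a solution with $|a|+t|\dot a|=O(t^{-s})$.

**Theorem 1.** *Let $(\alpha,\beta)$ be a tame orbit, and let $\lambda_j>0$ be constant on each cluster. There are $T_0$, real phases $\gamma_j(t)$ and a solution $u\in C([T_0,\infty);H^1)$ of (1) such that*
$$\Big\|u(t)-\sum_{j=1}^mQ_{\lambda_j}(x-\alpha_j(t))\,e^{i\gamma_j(t)+i\beta_j(t)\cdot x}\Big\|_{H^1}\le Ct^{-2}.\tag{4}$$

**Proposition 2.** *An orbit is tame in each of the following cases.*

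1. *The matrix $t^2J(t)$ converges.*
2. *Each cluster has a limit shape in a rotating frame: for some skew matrix $\Theta$, possibly zero, $t^{-1/2}e^{-\Theta\log t}\alpha_{jk}$ converges for all $j,k$ in the cluster.*
3. *Each cluster has at most two bodies.*

### Previous work and what is new

Krieger, Martel and Raphaël [KMR] constructed two-soliton solutions in dimension three, and Wu [Wu] treated $m$ solitons. For (1), Gómez, Schmid and Wu [GSW] treated hyperbolic and parabolic orbits, with error $o(t^{-1+})$. Schmid and Wu [SW, Theorem 1.2] treated hyperbolic-parabolic orbits, with error $o(t^{-1/2+})$. I know of no other proof of that theorem.

Their proof expands the profiles in five families of modulation parameters and computes seven orders by hand. It then solves a nonlinear modulation system and closes a bootstrap with weighted norms. Several steps are imported from [GSW].

Two observations replace this machinery and give the rate $t^{-2}$.

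- We keep the given orbit and fix the mass of each bump to be exactly $M$. The momentum and virial identities then give all remaining solvability conditions, in the same form at every order.
- The phase rotation of each bump solves the linearized equation up to $O(t^{-\infty})$. This yields polynomial growth of the linearized flow, so the exact solution comes from a contraction.

High-order approximation in this problem goes back to [KMR]. Combining an accurate approximation with a linear growth bound is in the spirit of [BW, KLR, MRT]. Our quadratic form is a version of those in [We, MM], with the two-scale localization of [Wu, SW]. Beyond textbook analysis, we quote only the three facts about $Q$ listed in Section 2.

### Comparison with the printed statement of [SW]

*Orbits.* The statement in [SW] assumes only (3). Its proof, at Proposition 4.1, uses $J=At^{-2}+O(t^{-5/2})$ with a constant matrix $A$. This does not follow from (3). For example, two bodies can spiral as $\alpha_{12}=rt^{1/2+i\omega}\in\mathbb C\subset\mathbb R^4$, where $r^4(\frac14+\omega^2)=8M$.

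Theorem 1 covers every orbit for which that step is valid, as well as the spirals. I do not know whether every orbit is tame. For non-tame orbits, if any exist, I prove nothing, and the proof in [SW] does not apply either.

*Coupling constant.* The force printed in [SW] is half of that in (2). This is a misprint: $\nabla K=-2x/|x|^4$, and the solvability condition in their Proposition 3.4 gives (2).

*Initial time.* The construction in [SW, Proposition 5.1] also takes place on $[T_0,\infty)$. There, as here, the interval becomes $[0,\infty)$ after shifting the time origin of both the solution and the orbit.

## 2. Preliminaries

We use the real inner product $\langle f,g\rangle=\operatorname{Re}\int f\bar g$, and set
$$D(\rho,\rho')=\int(K*\rho)\rho',\qquad \mathcal E(u)=\tfrac12\|\nabla u\|_2^2-\tfrac14D(|u|^2,|u|^2),\qquad\Lambda=2+y\cdot\nabla.$$
The Hardy, Sobolev and Hardy–Littlewood–Sobolev (HLS) inequalities give $\|K*(fg)\|_\infty+\|\nabla K*(fg)\|_4\lesssim\|f\|_{H^1}\|g\|_{H^1}$. Hence
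$$\|(K*(f_1f_2))f_3\|_{H^1}\lesssim\prod_{i=1}^3\|f_i\|_{H^1},\qquad D(|f_1f_2|,|f_3f_4|)\lesssim\prod_{i=1}^4\|f_i\|_{H^1}.\tag{5}$$

### The ground state

Write $Q_j=Q_{\lambda_j}$. The Hessian of $\mathcal E+\frac12\lambda_j^2\|\cdot\|_2^2$ at its critical point $Q_j$ is the real-linear operator
$$L_jh=-\Delta h+\lambda_j^2h-(K*Q_j^2)h-2\big(K*(Q_j\operatorname{Re}h)\big)Q_j.$$
We quote the following facts.

- $Q$ is smooth and decays exponentially [MV]. By its equation it is a Schwartz function.
- $\mathcal E(u)\ge0=\mathcal E(Q_j)$ whenever $\|u\|_2^2=M$. This is the sharp Gagliardo–Nirenberg inequality [KLR, §1.1].
- $\ker L_j=\operatorname{span}_{\mathbb R}\{iQ_j,\partial_1Q_j,\dots,\partial_4Q_j\}$. For real $h$ this is the nondegeneracy theorem of [C], with the radial case in [KLR]. For imaginary $h$ it follows from $Q>0$.

Scaling and direct computation give
$$L_j\Lambda Q_j=-2\lambda_j^2Q_j,\qquad L_j(iyQ_j)=-2i\nabla Q_j,\qquad L_j(i|y|^2Q_j)=-4i\Lambda Q_j.\tag{6}$$
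Let $Z_j=\ker L_j\oplus\mathbb R\Lambda Q_j$. The functions $Q_j,iQ_j,\partial_lQ_j,\Lambda Q_j$ are mutually orthogonal.

**Lemma 3.** *(a) If $0\ne h\in H^1$ is orthogonal to $Q_j$ and $Z_j$, then $\langle L_jh,h\rangle>0$.*

*(b) On the Schwartz functions orthogonal to $\ker L_j$, the operator $L_j$ has a continuous inverse, which commutes with rotations.*

*Proof.* (a) Minimality of $Q_j$ gives $L_j\ge0$ on $Q_j^\perp$. If the form vanishes at $h\perp Q_j$, then $L_jh\in\mathbb RQ_j$, so $h\in Z_j$ by (6).

(b) $L_j$ is a self-adjoint, relatively compact perturbation of $-\Delta+\lambda_j^2$. It is therefore invertible on $(\ker L_j)^\perp\subset L^2$. If $L_jh=f$, then
$$h=(-\Delta+\lambda_j^2)^{-1}\big[f+(K*Q_j^2)h+2(K*(Q_j\operatorname{Re}h))Q_j\big].$$
The resolvent preserves polynomial weights, and $K*Q_j^2$ and its derivatives are $O(|y|^{-2})$. So each use of this identity gains two derivatives and two powers of decay. ∎

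### Orders of decay

Functions of $t$ need only be defined and smooth for large $t$. We write:

- $f(t)\in\mathcal O^s$ if $(t\partial_t)^nf=O(t^{-s})$ for all $n$;
- $f(t,y)\in\mathcal S^s$ if the same bounds hold in every Schwartz seminorm in $y$;
- $f(t,y)\in\mathcal M^s$ if $|(t\partial_t)^n\partial_y^\kappa f|\le Ct^{-s}(1+|y|)^C$ for all $n,\kappa$, with $C=C(n,\kappa)$.

We call $s$ the *order*. Order $\infty$ means every order. Orders add under products, and $\partial_t$ raises the order by one. Also $\mathcal M^r\mathcal S^s\subset\mathcal S^{r+s}$ and $K*\mathcal S^s\subset\mathcal M^s$.

By (2) and (3),
$$\dot\beta_j=O(t^{-3/2}),\qquad\beta_j-v_j/2=O(t^{-1/2}),\qquad\alpha_j-v_jt=O(t^{1/2}).\tag{7}$$
Moreover, for all $n$,
$$|\partial_t^n\alpha_{jk}|\lesssim t^{-n}|\alpha_{jk}|,\qquad\text{and hence}\qquad\partial^\kappa K(\alpha_{jk})\in\mathcal O^{1+|\kappa|/2}.\tag{8}$$
Indeed, (7) gives the case $n=1$. If the bound holds up to $n$, differentiating (2) gives $|\partial_t^{n+2}\alpha_j|\lesssim t^{-n-3/2}$, which implies it for $n+2$.

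**Lemma 4 (multipole expansion).** *Let $f\in\mathcal S^s$, $j\ne k$ and $N\ge0$. Then $f(y+\alpha_{jk})\in\mathcal M^\infty$, and*
$$(K*f)(y+\alpha_{jk})-\sum_{n<N}\frac1{n!}\int((y-z)\cdot\nabla)^nK(\alpha_{jk})\,f(z)\,dz\in\mathcal M^{s+1+N/2}.$$

*Proof.* The first claim follows from (8), $|\alpha_{jk}|\gtrsim t^{1/2}$ and the inequality $1+|a|\le(1+|y|)(1+|y+a|)$.

Split $K=K_0+K_1$, with $K_0$ integrable and compactly supported and $K_1$ smooth. The first claim applies to $K_0*f\in\mathcal S^s$. By the same inequality, the order-$N$ Taylor remainder $R(a,\zeta)$ of $K_1(a+\zeta)$ satisfies
$$|\partial_a^\kappa R(a,\zeta)|\le C(1+|\zeta|)^C(1+|a|)^{-2-N-|\kappa|}.$$
Now apply (8) to $\int R(\alpha_{jk},\zeta)f(y-\zeta)\,d\zeta$. ∎

## 3. The approximate solution

Call a family of profiles $w_j(t,y)$ and real functions $\nu_j(t)$ *admissible* if
$$w_j-Q_j\in\mathcal S^2,\qquad\|w_j\|_2^2=M,\qquad\nu_j\in\mathcal O^2.$$
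For such a family define
$$\Phi_j(y)=\sum_{k\ne j}(K*|w_k|^2)(y+\alpha_{jk}),\qquad W_j(y)=\Phi_j(y)-\Phi_j(0)-\dot\beta_j\cdot y,$$
$$g_jf(x)=e^{i\theta_j+i\beta_j\cdot(x-\alpha_j)}f(x-\alpha_j),\qquad\dot\theta_j=\lambda_j^2+|\beta_j|^2+\Phi_j(0)+\nu_j,$$
and $U_j=g_jw_j$. For any $f(t,y)$, direct computation gives
$$\Big(i\partial_t+\Delta+\sum_kK*|U_k|^2\Big)g_jf=g_j\big(i\partial_t+\Delta-\lambda_j^2+K*|w_j|^2+W_j-\nu_j\big)f.\tag{9}$$
The error of the $j$-th bump is therefore
$$E_j=\big(i\partial_t+\Delta-\lambda_j^2+K*|w_j|^2+W_j-\nu_j\big)w_j.$$

**Proposition 5.** *There is an admissible family with $E_j\in\mathcal S^\infty$ for all $j$.*

We first record how $W_j$ and $E_j$ depend on the family.

**The tidal potential.** Let $P_j^n=\frac M{n!}\sum_{k\ne j}(y\cdot\nabla)^nK(\alpha_{jk})$. Since $K$ is harmonic away from $0$, this is a homogeneous harmonic polynomial of degree $n$. By (2), $P_j^1=\dot\beta_j\cdot y$. Lemma 4 and the mean value property show that, when $w_k=Q_k$ for all $k$,
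$$W_j\equiv P_j:=P_j^2+\dots+P_j^6\pmod{\mathcal M^{9/2}}.\tag{10}$$

Let $w,w'$ be admissible profiles with $w'-w\in\mathcal S^s$. The density $|w_k'|^2-|w_k|^2$ has integral zero. Denote its first moment by $d_k=\int y(|w_k'|^2-|w_k|^2)\in\mathcal O^s$. Lemma 4 with $N=3$ gives
$$W_j'-W_j\equiv-\sum_{k\ne j}y\cdot\nabla^2K(\alpha_{jk})d_k\pmod{\mathcal M^{s+5/2}}.\tag{11}$$
In particular $W_j'-W_j\in\mathcal M^{s+2}$. Comparing with (10), every admissible family satisfies
$$W_j\equiv P_j^2\pmod{\mathcal M^{5/2}},\qquad W_j\in\mathcal M^2.\tag{12}$$

**Mass, momentum and virial.** The energy $\mathcal E$ is invariant under phases and translations. Its derivative at $w$ in the direction $\Lambda w$ is $2\mathcal E(w)$. Integration by parts therefore gives
$$\begin{aligned}
\langle E_j,iw_j\rangle&=\tfrac12\tfrac d{dt}\|w_j\|_2^2=0,\\
F_j:=\langle E_j,\nabla w_j\rangle&=\langle i\partial_tw_j,\nabla w_j\rangle-\tfrac12\textstyle\int|w_j|^2\nabla W_j,\\
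V_j:=\langle E_j,\Lambda w_j\rangle&=\langle i\partial_tw_j,\Lambda w_j\rangle-2\mathcal E(w_j)-\tfrac12\textstyle\int|w_j|^2\,y\cdot\nabla W_j.
\end{aligned}\tag{13}$$

**Corrections.** Let $s\ge2$, let $h_j\in\mathcal S^s$ with $h_j\perp Q_j$, and let $\mu_j\in\mathcal O^s$ be real. To *add* $(h,\mu)$ means to pass to
$$w_j'=\sqrt M\,\frac{w_j+h_j}{\|w_j+h_j\|_2},\qquad\nu_j'=\nu_j+\mu_j.$$
We have $\|w_j+h_j\|_2^2-M=2\langle w_j-Q_j,h_j\rangle+\|h_j\|_2^2\in\mathcal O^{s+2}$. So the new family is admissible, and $w_j'-w_j\equiv h_j$ and $d_j\equiv2\langle h_j,yQ_j\rangle$ modulo order $s+2$.

Expanding the cubic term and using (11)–(13), we obtain
$$E_j'\equiv E_j+i\partial_th_j-L_jh_j-\mu_jQ_j\pmod{\mathcal S^{s+2}},\tag{14}$$
$$F_j'\equiv F_j+\langle i\partial_th_j,\nabla Q_j\rangle-\tfrac14(Jd)_j\pmod{\mathcal O^{s+5/2}}.\tag{15}$$
For (15), note that $\partial_tw_j\in\mathcal S^3$. In $\int|w_j|^2\nabla W_j$, the change of density contributes $M\sum_{k\ne j}\nabla^2K(\alpha_{jk})d_j$ by (12). The change of potential contributes $-M\sum_{k\ne j}\nabla^2K(\alpha_{jk})d_k$ by (11).

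*Proof of Proposition 5.* For $s=2,\frac94,\frac52,\dots$ we construct admissible families with
$$E_j\in\mathcal S^{s+2},\qquad F_j\in\mathcal O^{s+9/4}.\tag{16}$$

**Start.** For $(w_j,\nu_j)=(Q_j,0)$, (10) gives $E_j\equiv P_jQ_j$ modulo $\mathcal S^{9/2}$. The function $P_jQ_j\in\mathcal S^2$ contains no spherical harmonics of degree $0$ or $1$. Hence $F_j\in\mathcal O^{9/2}$.

Functions without these harmonics are orthogonal to $Q_j$, $yQ_j$ and $Z_j$. They are preserved by $i\partial_t$ and $L_j^{-1}$. So we may add
$$h_j=h_j^0+L_j^{-1}(i\partial_th_j^0),\qquad\mu_j=0,\qquad\text{where }h_j^0=L_j^{-1}(P_jQ_j).$$
By (14), $E_j'\equiv i\partial_tL_j^{-1}(i\partial_th_j^0)\equiv0$ modulo $\mathcal S^4$. By (15), $F_j'\in\mathcal O^{9/2}$. This gives (16) for $s=2$.

**Induction, first half: improving $F_j$ and $V_j$.** Assume (16). For $a_j(t)\in\mathbb R^4$ and $b_j(t)\in\mathbb R$ of order $s$, to be chosen, add
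$$h_j=a_j\cdot\nabla Q_j+b_j\Lambda Q_j-i\big(\tfrac12\dot a_j\cdot y+\tfrac14\dot b_j|y|^2\big)Q_j,\qquad\mu_j=2\lambda_j^2b_j.$$
By (6),
$$i\partial_th_j-L_jh_j-\mu_jQ_j=\big(\tfrac12\ddot a_j\cdot y+\tfrac14\ddot b_j|y|^2\big)Q_j,$$
so $E_j'\in\mathcal S^{s+2}$. We claim that, modulo $\mathcal O^{s+5/2}$,
$$F_j'\equiv F_j-\tfrac M4(\ddot a-Ja)_j,\qquad V_j'\equiv V_j-\tfrac14\|yQ_j\|_2^2\,\ddot b_j.\tag{17}$$
The first formula is (15), since $d_j\equiv-Ma_j$ and $\langle i\partial_th_j,\nabla Q_j\rangle=-\frac M4\ddot a_j$. For the second, consider the three terms of $V_j$ in (13).

- The first changes by $\langle i\partial_th_j,\Lambda Q_j\rangle=-\frac14\|yQ_j\|_2^2\ddot b_j$, modulo $\mathcal O^{s+3}$.
- Put $q=w_j-Q_j$ and $q'=w_j'-Q_j$. The masses agree, so Taylor expansion at $Q_j$ and (6) give
$$\mathcal E(w_j')-\mathcal E(w_j)\equiv\tfrac12\langle L_jh_j,q+q'\rangle\equiv-\lambda_j^2b_j\langle Q_j,q+q'\rangle\equiv0\pmod{\mathcal O^{s+3}}.$$
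The last step uses $\langle Q_j,q\rangle=-\frac12\|q\|_2^2\in\mathcal O^4$, and the same for $q'$.
- By (11) and (12), modulo $\mathcal O^{s+5/2}$ the third changes by two integrals. One pairs $Q_j^2$ with a linear function. The other pairs $Q_j(a_j\cdot\nabla Q_j+b_j\Lambda Q_j)$ with a multiple of the harmonic quadratic $P_j^2$. Both vanish by orthogonality of spherical harmonics.

This proves (17).

By tameness, $\frac M4(\ddot a-Ja)=F$ has a solution with $|a|+t|\dot a|=O(t^{-s})$. Since $J\in\mathcal O^2$, differentiating the equation gives $a\in\mathcal O^s$. Since $V_j\in\mathcal O^{s+2}$, two integrations from infinity give $b_j\in\mathcal O^s$ with $\frac14\|yQ_j\|_2^2\ddot b_j=V_j$. Dropping primes, we now have
$$E_j\in\mathcal S^{s+2},\qquad F_j,V_j\in\mathcal O^{s+5/2}.$$

**Second half: improving $E_j$.** By (13) and $w_j-Q_j\in\mathcal S^2$, the orthogonal projection of $E_j$ onto $Z_j$ lies in $\mathcal S^{s+5/2}$. Let $E_j^\perp$ be the rest of $E_j$, and put $h_j=L_j^{-1}E_j^\perp\in\mathcal S^{s+2}$. By (6),
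$$-2\lambda_j^2\langle h_j,Q_j\rangle=\langle E_j^\perp,\Lambda Q_j\rangle=0.$$
So we may add $(h,0)$, and (14) gives $E_j'\in\mathcal S^{s+5/2}$. This implies both parts of (16) with $s+\frac14$ in place of $s$.

**Summation.** We have obtained families $z^n=(w^n,\nu^n)$ with $z^{n+1}-z^n$ of order $2+n/4$. As in Borel's lemma, put
$$z=z^0+\sum_n\psi(t/t_n)(z^{n+1}-z^n),$$
where $\psi$ is smooth, vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. If $t_n\to\infty$ fast enough, then $z-z^n$ has order $2+n/4$ for every $n$. The masses lie in $M+\mathcal O^\infty$, so normalizing them preserves this property. By (11), the errors of $z$ and $z^n$ differ by an element of $\mathcal S^{2+n/4}$. Hence $E_j\in\mathcal S^\infty$. ∎

## 4. Polynomial growth of the linearized flow

Fix the family of Proposition 5 and let $U=\sum_jU_j$. From now on $t$ is large, and both $\|\cdot\|$ and $O(\cdot)$ for functions of $x$ refer to $H^1$. The maps $g_j^{\pm1}$ are uniformly bounded on $H^1$.

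By Lemma 4, products of bumps with different centres contribute only $O(t^{-\infty})$. So (9) gives
$$\Psi_j:=i\partial_tU_j+\Delta U_j+(K*|U|^2)U_j=O(t^{-\infty}).\tag{18}$$
The linearization of (1) at $U$ is $\mathcal A\varepsilon=0$, where
$$\mathcal A=\partial_t+iH,\qquad H\varepsilon=-\Delta\varepsilon-(K*|U|^2)\varepsilon-2(K*\operatorname{Re}\bar U\varepsilon)U.$$
The operator $H$ is symmetric, and $H+\Delta$ is bounded on each Sobolev space $H^n$, continuously in $t$. So this equation has a real-linear propagator $\Gamma(t,\tau)$ on each $H^n$.

**Proposition 6.** *There are $T_1,C,p>0$ such that $\|\Gamma(t,\tau)\|_{H^1\to H^1}\le C\tau^p$ for $T_1\le t\le\tau$.*

We treat separately the symmetry directions
$$e_{j0}=iU_j,\qquad e_{jl}=g_j\partial_lQ_j\quad(1\le l\le4),\qquad e_{j5}=g_j\Lambda Q_j.$$
Their Gram matrix converges to a positive diagonal matrix.

**Lemma 7.** *We have $\mathcal Ae_{j0}=O(t^{-\infty})$. For $l\ge1$, $\mathcal Ae_{jl}$ is a combination of $e_{10},\dots,e_{m0}$ with bounded real coefficients, plus $O(t^{-2})$.*

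*Proof.* Since $\operatorname{Re}(\bar U_j\,iU_j)=0$, we have $\mathcal Ae_{j0}=\Psi_j+O(t^{-\infty})$.

Let $f$ be $\partial_lQ_j$ or $\Lambda Q_j$. By (9) and (12),
$$i\mathcal Ag_jf=-g_jL_jf+2\sum_{k\ne j}g_k\big[(K*(Q_jf))(y+\alpha_{kj})\,w_k\big]+O(t^{-2}).$$
The first term is $0$ or $2\lambda_j^2U_j+O(t^{-2})$. Since $\int Q_jf=0$, Lemma 4 with $N=2$ shows that, modulo $\mathcal M^2$, each potential in the sum is a bounded real function of $t$ alone. ∎

For the other directions we use an energy. Choose a smooth $\chi$ with values in $[0,1]$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Let $v$ run over the distinct limit velocities, and let $\lambda_v$ be the scale of the corresponding cluster. For a small fixed $\delta>0$ put
$$\Omega=1+\sum_v(\lambda_v^2-1)\chi\Big(\frac{x-vt}{\delta t}\Big),\qquad B=\sum_v\frac v2\chi\Big(\frac{x-vt}{\delta t}\Big)+\sum_j\Big(\beta_j-\frac{v_j}2\Big)\chi\Big(\frac{x-\alpha_j}{\delta\sqrt t}\Big).$$
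Within each sum the supports are disjoint. By (3) and (7):

- $\Omega=\lambda_j^2$ and $B=\beta_j$ on the ball $|x-\alpha_j|\le\delta\sqrt t$;
- $\Omega$, $1/\Omega$ and $B$ are bounded;
- $\partial_t$, $\nabla$ and $\nabla^2$ applied to $\Omega$ or $B$ are pointwise at most $C/t$.

Define the skew operator $X$ and the symmetric operator $\mathcal H$ by
$$X=i(\Omega+|B|^2)-2B\cdot\nabla-\operatorname{div}B,\qquad\mathcal H=H-iX.$$
Then $\langle\mathcal H\eta,\eta\rangle=\|\eta\|_*^2-\Pi(U,\eta)$, where
$$\|\eta\|_*^2=\int|(\nabla-iB)\eta|^2+\Omega|\eta|^2,\qquad\Pi(U,\eta)=D(|U|^2,|\eta|^2)+2D(\operatorname{Re}\bar U\eta,\operatorname{Re}\bar U\eta).$$
The norm $\|\cdot\|_*$ is uniformly equivalent to the $H^1$ norm.

**Lemma 8.** *There are $c,C>0$ such that, for large $t$:*

*(a) $|\langle\mathcal H\eta,e_{jl}\rangle|\le C|\langle\eta,U_j\rangle|+C\|\eta\|/t$.*

*(b) If $\eta\perp e_{jl}$ for all $j,l$, then $\langle\mathcal H\eta,\eta\rangle\ge c\|\eta\|^2-C\sum_j\langle\eta,U_j\rangle^2$.*

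*(c) If $\eta(t)$ is $C^1$ with values in every $H^n$, then $\big|\frac d{dt}\langle\mathcal H\eta,\eta\rangle-2\langle\mathcal H\eta,\mathcal A\eta\rangle\big|\le C\|\eta\|^2/t$.*

*Proof.* (a) For $f\in\mathcal S^0$, Lemma 4 with $N=0$ gives $\mathcal Hg_jf=g_jL_jf+O(1/t)$. Now use $L_jZ_j=\mathbb RQ_j$ and $U_j=g_jQ_j+O(t^{-2})$.

(b) Otherwise there are $t_n\to\infty$ and $\eta_n\perp e_{jl}(t_n)$ with
$$\|\eta_n\|_*=1,\qquad\langle\eta_n,U_j\rangle\to0,\qquad\liminf\Pi(U,\eta_n)\ge1.$$
Along a subsequence, $g_j^{-1}\eta_n\rightharpoonup h_j$ in $H^1$, with $h_j$ orthogonal to $Q_j$ and $Z_j$. Lower semicontinuity on large disjoint balls about the $\alpha_j$ gives
$$\sum_j\int|\nabla h_j|^2+\lambda_j^2|h_j|^2\le1.$$

The cross terms in $\Pi$ tend to zero. Indeed, for $j\ne k$, Cauchy–Schwarz and Lemma 4 give
$$D(|U_j\eta_n|,|U_k\eta_n|)^2\le D(|U_j|^2,|U_k|^2)\,D(|\eta_n|^2,|\eta_n|^2)\lesssim1/t_n.$$
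Each $\Pi(Q_j,\cdot)$ is weakly sequentially continuous on $H^1$, by Rellich's theorem, HLS and the decay of $Q_j$ and $K*Q_j^2$. Thus $\sum_j\Pi(Q_j,h_j)\ge1$.

It follows that $\sum_j\langle L_jh_j,h_j\rangle\le0$ and that some $h_j\ne0$. This contradicts Lemma 3(a).

(c) Insert $\partial_t\eta=\mathcal A\eta-iH\eta$, and note that $\langle\mathcal H\eta,-iH\eta\rangle=\langle H\eta,X\eta\rangle$. The time derivatives of $\Omega$ and $B$ contribute $O(\|\eta\|^2/t)$. What remains is
$$\langle(\partial_tH)\eta,\eta\rangle+2\langle H\eta,X\eta\rangle.$$
This is the derivative of $\|\nabla\eta\|_2^2-\Pi(U,\eta)$ at $(U,\eta)$ in the direction $(\partial_tU,X\eta)$. We have
$$\partial_tU_j-XU_j=g_j\big[\partial_tw_j+i(\Phi_j(0)+\nu_j+\dot\beta_j\cdot y)w_j\big]+O(t^{-\infty})=O(1/t).$$
So by (5) we may use the direction $(XU,X\eta)$ instead.

Since $X$ is skew, the kinetic term contributes $2\langle[\nabla,X]\eta,\nabla\eta\rangle=O(\|\eta\|^2/t)$. Each density $\rho=\operatorname{Re}\bar f_1f_2$ in $\Pi$, with $f_1,f_2\in\{U,\eta\}$, has derivative $-2\operatorname{div}(B\rho)$. Therefore $D(\rho,\rho')$ has derivative
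$$2\iint\big(B(x)-B(x')\big)\cdot\nabla K(x-x')\,\rho(x)\rho'(x')\,dx\,dx'.$$
Its absolute value is at most $4\|\nabla B\|_\infty D(|\rho|,|\rho'|)\lesssim\|\eta\|^2/t$, by (5). ∎

*Proof of Proposition 6.* Let $\mathcal A\varepsilon=0$. By density we may assume that $\varepsilon$ lies in every $H^n$. Decompose orthogonally:
$$\varepsilon=\eta+\sum_jc_je_{j0}+\sum_{j,\ l\ge1}a_{jl}e_{jl},\qquad\eta\perp e_{jl}\quad(0\le l\le5).$$
Put $\sigma_j=\langle\varepsilon,U_j\rangle$ and
$$Y=t^2|\sigma|^2+t^{-2}|a|^2+t^{-4}|c|^2,\qquad\mathcal N^2=\|\eta\|^2+Y.$$
Then $t^{-2}\|\varepsilon\|\lesssim\mathcal N\lesssim t\|\varepsilon\|$. We have $\langle e_{k0},U_j\rangle=O(t^{-\infty})$, and $\langle e_{kl},U_j\rangle=O(t^{-2})$ for $l\ge1$. Hence
$$|\langle\eta,U_j\rangle|\lesssim\mathcal N/t.\tag{19}$$

Since $\sigma_j=\langle i\varepsilon,e_{j0}\rangle$ and $H$ is symmetric, $\dot\sigma_j=\langle i\varepsilon,\mathcal Ae_{j0}\rangle$. By Lemma 7, $|\dot\sigma|\lesssim t^{-2}\mathcal N$. The same lemma gives
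$$\mathcal A\eta=\sum_{j,\ l\ge0}\xi_{jl}e_{jl}+r,\qquad\|r\|\lesssim\mathcal N/t,\tag{20}$$
where $\xi_{j0}=-\dot c_j+O(|a|)$ and $\xi_{jl}=-\dot a_{jl}$ for $l\ge1$.

Differentiating $\langle\eta,e_{jl}\rangle=0$ yields
$$\langle\mathcal A\eta,e_{jl}\rangle=-\langle\eta,\partial_te_{jl}+H(ie_{jl})\rangle=O(\|\eta\|).$$
Inverting the Gram matrix in (20), we get $|\xi|\lesssim\mathcal N$. Thus $|\dot a|\lesssim\mathcal N$ and $|\dot c|\lesssim t\mathcal N$. Together with the bound on $\dot\sigma$, this gives $|\dot Y|\lesssim\mathcal N^2/t$.

Let $I=\langle\mathcal H\eta,\eta\rangle+Y$. Lemma 8(b) and (19) give $I\asymp\mathcal N^2$ for large $t$. Lemma 8(a), (19) and (20) give $|\langle\mathcal H\eta,\mathcal A\eta\rangle|\lesssim\mathcal N^2/t$. By Lemma 8(c),
$$|\dot I|\le CI/t.$$
Hence $I(t)\le(\tau/t)^CI(\tau)$ for $T_1\le t\le\tau$, which proves the proposition. ∎

## 5. Proof of Theorem 1

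Let $\Psi=\sum_j\Psi_j$. The function $u=U+\varepsilon$ solves (1) exactly when $\mathcal A\varepsilon=i(\Psi+R(\varepsilon))$, where
$$R(\varepsilon)=(K*|\varepsilon|^2)(U+\varepsilon)+2(K*\operatorname{Re}\bar U\varepsilon)\varepsilon.$$
By (5), on the unit ball of $H^1$,
$$\|R(\varepsilon)-R(\varepsilon')\|\lesssim(\|\varepsilon\|+\|\varepsilon'\|)\|\varepsilon-\varepsilon'\|.$$
Consider the map
$$\varepsilon\longmapsto-\int_t^\infty\Gamma(t,\tau)\big[i(\Psi+R(\varepsilon))(\tau)\big]\,d\tau$$
on the set of $\varepsilon\in C([T_0,\infty);H^1)$ with $\sup_tt^{p+2}\|\varepsilon(t)\|\le1$. By (18) and Proposition 6, the image has $H^1$ norm at most
$$C\int_t^\infty\tau^{p}\,\tau^{-2p-4}\,d\tau\le Ct^{-p-3}.$$
In the same way, the Lipschitz constant in the weighted norm is at most $C/T_0$. For large $T_0$ the map is a contraction, and its fixed point gives a solution $u=U+\varepsilon$ of (1).

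Since $w_j-Q_j\in\mathcal S^2$, estimate (4) holds with $\gamma_j=\theta_j-\beta_j\cdot\alpha_j$. ∎

## 6. Proof of Proposition 2

Put $\tau=\log t$. In cases 1 and 2 there is a skew matrix $\Theta$ on $\mathbb R^{4m}$ such that $t^2e^{-\Theta\tau}Je^{\Theta\tau}$ converges. In case 1 take $\Theta=0$. In case 2 take it block diagonal, and note that different clusters contribute only $O(t^{-4})$ to $J$.

For $z=e^{-\Theta\tau}(a,t\dot a)$, the equation $\ddot a=Ja+f$ becomes
$$\partial_\tau z=(A+o(1))z+O(e^{-s'\tau}),$$
with $A$ constant. Choose $r\in(s,s')$ such that $A+r$ has no eigenvalue on the imaginary axis. Then $\partial_\tau-(A+r)$ has an exponentially decaying Green's function. It therefore has a right inverse on $L^\infty(\tau_0,\infty)$, bounded uniformly in $\tau_0$. For large $\tau_0$, a Neumann series absorbs the $o(1)$ term and gives a solution with $e^{r\tau}z$ bounded. So the orbit is tame.

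Case 3 reduces to case 2. For a cluster $\{j,k\}$, the vector $x=\alpha_{jk}$ satisfies $\ddot x=4M\nabla K(x)+O(t^{-3})$. By (7), the energy $\frac12|\dot x|^2-4MK(x)$ tends to zero and has derivative $O(t^{-7/2})$. Hence
$$\tfrac{d^2}{dt^2}|x|^2=4\big(\tfrac12|\dot x|^2-4MK(x)\big)+O(t^{-5/2})=O(t^{-5/2}),$$
and $|x|^2=ct+O(1)$ with $c>0$.

The skew matrix $\ell=\dot xx^{T}-x\dot x^{T}$ has derivative $O(t^{-5/2})$, so $\ell=\ell_\infty+O(t^{-3/2})$. The direction $n=x/|x|$ satisfies
$$\dot n=\ell n/|x|^2=\ell_\infty n/(ct)+O(t^{-2}).$$
Thus $e^{-\Theta\log t}n$ converges for $\Theta=\ell_\infty/c$, and so does $t^{-1/2}e^{-\Theta\log t}x$. ∎
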